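\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Oliver groups, forbidden subgraphs and evasiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karp's conjecture is the case of the Evasiveness conjecture which concerns graphs. It states that $\binom n2$ queries are needed to decide any nontrivial monotone property of graphs on $n$ vertices. It is known when $n$ is a prime power, while the best published bound for general $n$ is $n^2/3-o(n^2)$. We prove two lower bounds which come close to the conjectured value. If $n=kq$, where $q$ is a prime power and $k$ belongs to an explicit class of primes containing the odd safe primes, then every nontrivial monotone property needs $(1-1/k)n^2/2$ queries. For arbitrary $n$, a property defined by $m$ forbidden subgraphs, of any size, needs $\binom n2-O(m^2n^{1.525})$ queries. In particular, the conjecture holds asymptotically for every subgraph containment problem. We do not settle the conjecture itself.
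\end{abstract}

\maketitle

\section{Introduction}

The Evasiveness conjecture predicts that the only non-evasive simplicial complexes with a vertex-transitive group of automorphisms are the simplices. Barmak and Minian \cite{BM} proved this for strong collapsible complexes and reduced the general question to complexes without dominated vertices. The conjecture comes from graph theory. A property of graphs on $n$ vertices which is closed under deletion of edges is a simplicial complex on the set of pairs of vertices, and the symmetric group permutes these pairs transitively. Let $D(K)$ be the number of pairs which have to be examined, in the worst case, to decide whether a graph has the property $K$. Karp's conjecture, also known as the Aanderaa--Karp--Rosenberg conjecture, says that $D(K)=\binom n2$ whenever $K$ is nontrivial.

Kahn, Saks and Sturtevant \cite{KSS} proved Karp's conjecture when $n$ is a prime power and when $n=6$, by means of a fixed point theorem of Oliver \cite{Oli}. For other values of $n$, even the weaker statement $D(K)\ge n^2/2-o(n^2)$ is open. The constant in front of $n^2$ was shown to be at least $1/16$ by Rivest and Vuillemin \cite{RV}, and was raised successively to $1/9$ \cite{KK}, $1/4$ \cite{KSS}, $8/25$ \cite{KT} and $1/3$ \cite{ST}. Being close to a prime does not by itself help. If one makes a vertex isolated, or joins it to all the others, the property may become trivial on the remaining vertices, as happens with connectivity. For this reason the theorem for prime powers does not give the asymptotic statement even for $n=p+1$.

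In this article we obtain nearly optimal bounds in two situations. In the first one the property is arbitrary and the number of vertices is restricted. We show in Section \ref{composite} that if $n=kq$, with $q$ a prime power and $k$ an \textit{admissible} prime, then
$$D(K)\ge \Big(1-\frac1k\Big)\frac{n^2}{2}$$
for every nontrivial monotone property $K$. All the odd primes up to $37$ are admissible, and so are the Fermat primes and the safe primes $2r+1$ with $r$ prime. A single admissible $k$ gives infinitely many values of $n$. Since enormous safe primes are known, there are infinitely many $n$, not prime powers, for which the constant $1/3$ can be replaced by $1/2-10^{-1000}$. For $n=2k$, a case studied by Angel and Borja \cite{AB}, the bound reads $D(K)\ge\binom n2-n/2$. As far as we know, these are the first bounds close to $\binom n2$ which hold for all monotone properties on infinitely many orders which are not prime powers.

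In the second situation $n$ is arbitrary and the property is defined by forbidding a limited number of subgraphs. For a fixed forbidden graph $H$, Chakrabarti, Khot and Shi \cite{CKS} proved the bound $\binom n2-O(n)$. Babai, Banerjee, Kulkarni and Naik \cite{BBKN} improved it to $\binom n2-O(1)$, with a constant depending on $H$, and observed that their method allows $H$ to have up to $n^c$ vertices for some $c>0$. In Section \ref{obstructions} we remove every restriction on the size of the forbidden graphs. If $K$ is nontrivial and is defined by forbidding $m$ subgraphs, which may depend on $n$ and may be spanning, then
$$D(K)\ge\binom n2-O(m^2n^{1.525})$$
with an absolute implied constant. Thus the asymptotic form of Karp's conjecture holds for every property with $o(n^{0.2375})$ forbidden subgraphs. We also show that it holds, for any number of forbidden subgraphs, if none of them has a vertex of degree close to $n$.

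These are partial results. We neither prove nor disprove Karp's conjecture, and we do not improve the constant $1/3$ for all $n$ and all properties simultaneously. Moreover, the constant in our first bound tends to $1/2$ only if there are infinitely many admissible primes, which is not known. In Section \ref{limits} we indicate where the arguments stop.

Both proofs follow the topological approach of \cite{KSS}. The idea of adding one orbit of edges at a time goes back to \cite{RV,KK} and was developed by Kulkarni, Qiao and Sun \cite{KQS}. Groups similar to those of Section \ref{composite} are used in \cite{CKS,BBKN}. In Section \ref{obstructions} we choose a graph with a smallest vertex cover, and we detach components in order to pass to a property on fewer vertices. Related devices appear in the recent work of Sun and Wang \cite{SW} on randomized complexity.

\section{Restrictions and fixed points}

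A \textit{complex on a finite set} $X$ will be a family $L$ of subsets of $X$ which contains the empty set and is closed under taking subsets. We do not require every element of $X$ to be a vertex of $L$. A decision tree for $L$ determines whether an unknown set $A\subseteq X$ belongs to $L$ by asking, one element at a time, whether $x\in A$. We denote by $D(L)$ the least depth of such a tree. The complex is \textit{evasive} on $X$ if $D(L)=|X|$.

If $V$ is a finite set, $E(V)$ denotes the set of its two-element subsets. A \textit{graph on} $V$ is a subset of $E(V)$. Hence a subgraph always has the same vertices as the graph, and isolated vertices count as connected components. If $B,C\subseteq V$ are disjoint, $E(B,C)$ denotes the complete bipartite graph between them.

\begin{defi}
A \textit{monotone property} on $V$ is a complex $K$ on $E(V)$ which is invariant under $\Sym(V)$. It is \textit{nontrivial} if $E(V)\notin K$.
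\end{defi}

A property closed under addition of edges is decided by the same trees as its negation, so nothing is lost by considering only this direction of monotonicity.

A finite group $\Gamma$ is said to \textit{satisfy Oliver's condition with top prime} $r$ if there are subgroups $\Gamma_2\trianglelefteq\Gamma_1\trianglelefteq\Gamma$ such that $\Gamma_2$ has prime power order, $\Gamma_1/\Gamma_2$ is cyclic and $\Gamma/\Gamma_1$ is an $r$-group. We will use the following two results (see also \cite[Section 2]{BBKN}).

\begin{teo}[Kahn--Saks--Sturtevant \cite{KSS}]\label{kss}
If $L$ is a complex on $X$ and $D(L)<|X|$, then the geometric realization of $L$ is contractible.
\end{teo}

\begin{teo}[Oliver \cite{Oli}]\label{oliver}
Let $\Gamma$ satisfy Oliver's condition with top prime $r$. If $\Gamma$ acts simplicially on a finite contractible complex, then the Euler characteristic of the set of fixed points is congruent to $1$ modulo $r$.
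\end{teo}

We apply them to the complexes obtained from a graph property by fixing the answers for some of the pairs.

\begin{lema}\label{restriction}
Let $K$ be a monotone property on $V$ and let $\Gamma\le\Sym(V)$ satisfy Oliver's condition with top prime $r$. Let $O_1,\ldots,O_t$ be distinct orbits of $\Gamma$ on $E(V)$ and let $X$ be their union. Suppose that $G\in K$ is a $\Gamma$-invariant graph disjoint from $X$ and that $D(K)<|X|$. For $I\subseteq\{1,\ldots,t\}$ write $O_I=\bigcup_{i\in I}O_i$. Then
$$\sum_{I\,:\;G\cup O_I\in K}(-1)^{|I|}\equiv0\pmod r.$$
In particular, if $t=1$ then $G\cup X\in K$.
\end{lema}
\begin{proof}
Consider the complex $L=\{A\subseteq X \mid G\cup A\in K\}$ on $X$. A decision tree for $K$ gives one for $L$, by answering the questions outside $X$ according to $G$. Therefore $D(L)<|X|$, and $L$ is contractible by Theorem \ref{kss}.

The group $\Gamma$ acts on $L$. A point of the realization is fixed if and only if its barycentric coordinates are constant on each orbit. The fixed set is then homeomorphic to the realization of $L_\Gamma=\{I \mid O_I\in L\}$. The sum in the statement is $1-\chi(L_\Gamma)$, and Theorem \ref{oliver} applies. If $t=1$ and $G\cup X\notin K$, the sum would be equal to $1$.
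\end{proof}

\section{Graphs of composite order}\label{composite}

In this section the vertices are divided into $k$ blocks of size $q$. The proof has two steps. First we show that a property cannot depend on the pairs between different blocks unless it forces us to examine all of them. Then we show that every nontrivial property does depend on these pairs, for a suitable choice of the edges inside the blocks.

\begin{defi}
An odd prime $k$ is \textit{admissible} if $k-1=2tr^j$, where $r$ is prime, $j\ge0$, and either $t=1$, or $t$ is a prime power with $2^{t-1}<r$.
\end{defi}

\begin{ej}
The case $t=1$ includes the Fermat primes and the primes $2r+1$ with $r$ prime. It gives $3,5,7,11,17,19,23,47,59,\ldots$ The primes $13$, $29$ and $37$ are admissible with $t=2$, and $31$ is admissible with $t=3$. Thus, every odd prime up to $37$ is admissible.
\end{ej}

Fix an admissible prime $k$, with $t,r,j$ as in the definition, and a prime power $q$. Let $V=\F_k\times\F_q$. The \textit{blocks} are the sets $\{x\}\times\F_q$. Let $X\subseteq E(V)$ be the set of pairs whose elements lie in different blocks, so that
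$$|X|=\binom k2q^2.$$
A subset $A\subseteq\F_q\smallsetminus\{0\}$ is called \textit{symmetric} if $A=-A$. To such a set we associate the graph
$$G_A=\big\{\{(x,y),(x,y')\} \mid x\in\F_k,\ y-y'\in A\big\},$$
which is the union of $k$ disjoint copies of a Cayley graph of $\F_q$.

\begin{prop}\label{multipartite}
Let $K$ be a monotone property on $V$ such that $D(K)<|X|$, and let $A$ be symmetric. If $G_A\in K$, then $G_A\cup X\in K$.
\end{prop}
\begin{proof}
If $r$ is odd, let $R$ be the subgroup of order $r^j$ of $\F_k^\times$. If $r=2$, then $t=1$ and we take $R=\F_k^\times$. In both cases $R$ is an $r$-group, and the quotient $Q=\F_k^\times/\{\pm1\}R$ is cyclic of order $t$.

Let $\Gamma$ be the group of permutations of $V$ of the form
$$(x,y)\mapsto(ax+b,\;y+u(x)),$$
where $a\in R$, $b\in\F_k$ and $u:\F_k\to\F_q$ is any function. Let $\Gamma_1$ be the subgroup defined by $a=1$, and $\Gamma_2$ the subgroup defined by $a=1$, $b=0$. Both are normal. The group $\Gamma_2$ has order $q^k$, while $\Gamma_1/\Gamma_2\cong\Z/k$ and $\Gamma/\Gamma_1\cong R$. Hence $\Gamma$ satisfies Oliver's condition with top prime $r$. Moreover, $G_A$ is $\Gamma$-invariant.

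Since $u$ is arbitrary, the orbit of a pair $\{(x,y),(x',y')\}\in X$ does not depend on $y$ and $y'$. It is determined by the class of $x-x'$ in $Q$. Therefore $X$ is the union of $t$ orbits $O_i$, indexed by $i\in Q$. Let
$$\mathcal I=\{I\subseteq Q \mid G_A\cup O_I\in K\},\qquad s=\sum_{I\in\mathcal I}(-1)^{|I|}.$$
By Lemma \ref{restriction}, $r$ divides $s$.

Suppose that $G_A\cup X\notin K$. Then $\emptyset\in\mathcal I$ and $Q\notin\mathcal I$. If $t=1$, this gives $s=1$, which is impossible. Assume then that $t>1$ is a power of a prime $\ell$. For $a\in\F_k^\times$, the permutation $(x,y)\mapsto(ax,y)$ preserves $G_A$ and sends $O_i$ to $O_{ai}$. It follows that $\mathcal I$ is invariant under translation by $Q$. The only subsets of $Q$ fixed by all translations are $\emptyset$ and $Q$, and every other subset has an orbit of size divisible by $\ell$. Hence $s\equiv1\pmod\ell$, and in particular $s\neq0$. On the other hand, $Q$ has $2^{t-1}$ subsets of each parity, so $|s|\le2^{t-1}<r$. This contradicts the fact that $r$ divides $s$.
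\end{proof}

The counting modulo $\ell$ in this proof is the argument of \cite{RV}. The next lemma will allow us to exchange the edges between the blocks for one more orbit of edges inside the blocks.

\begin{lema}\label{twist}
Let $A$ be symmetric, let $a\in\F_q\smallsetminus\{0\}$ and let $A'=A\cup\{a,-a\}$. Then $G_{A'}$ is isomorphic to a subgraph of $G_A\cup X$.
\end{lema}
\begin{proof}
The graph on $\F_q$ in which $y$ is adjacent to $y\pm a$ has maximum degree at most $2$. Since $k\ge3$, it has a proper colouring $\varphi:\F_q\to\F_k$. Define a permutation of $V$ by
$$\pi(x,y)=(x+\varphi(y),\,y).$$
An edge $\{(x,y),(x,y')\}$ of $G_{A'}$ is sent to $\{(x+\varphi(y),y),(x+\varphi(y'),y')\}$. If $\varphi(y)\neq\varphi(y')$, this pair lies in $X$. If $\varphi(y)=\varphi(y')$, then $y-y'\neq\pm a$. Thus $y-y'\in A$ and the pair lies in $G_A$.
\end{proof}

We are now in a position to prove our first main result.

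\begin{teo}\label{mainA}
Let $n=kq$, where $k$ is an admissible prime and $q$ is a prime power. Then every nontrivial monotone property $K$ of graphs on $n$ vertices satisfies
$$D(K)\ge\Big(1-\frac1k\Big)\frac{n^2}{2}=\binom n2-\frac{n(q-1)}{2}.$$
\end{teo}
\begin{proof}
The right hand side is $|X|$. Suppose that $D(K)<|X|$. If $G_A\in K$ for a symmetric set $A$, then $G_A\cup X\in K$ by Proposition \ref{multipartite}. By Lemma \ref{twist}, $G_{A\cup\{a,-a\}}\in K$ for every $a\neq0$. Since $G_\emptyset=\emptyset\in K$, we deduce by induction that $G_A\in K$ for $A=\F_q\smallsetminus\{0\}$. A last application of Proposition \ref{multipartite} gives $E(V)=G_A\cup X\in K$, contrary to the hypothesis.
\end{proof}

\begin{coro}
If $k$ is an admissible prime, every nontrivial monotone property of graphs on $n=2k$ vertices satisfies $D(K)\ge\binom n2-n/2$.
\end{coro}

\begin{ej}
On $10$ vertices one needs at least $40$ of the $45$ possible queries, on $14$ vertices at least $84$ of $91$, and on $22$ vertices at least $220$ of $231$. For every prime power $q$, the constant $1/3$ of \cite{ST} can be replaced by $2/5$ when $n=5q$, by $3/7$ when $n=7q$ and by $18/37$ when $n=37q$.
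\end{ej}

\begin{obs}
If there are infinitely many admissible primes, for instance if there are infinitely many Sophie Germain primes, Theorem \ref{mainA} gives $D(K)\ge n^2/2-o(n^2)$ along the numbers $n=kq$ with $k\to\infty$, uniformly in $q$.
\end{obs}

\section{Properties with few obstructions}\label{obstructions}

From now on the number of vertices is arbitrary. We will see that a property which can be decided with noticeably fewer than $\binom n2$ queries must forbid many essentially different graphs.

\begin{defi}
An \textit{obstruction} of a monotone property $K$ is a graph which is not in $K$ and all of whose proper subgraphs are in $K$.
\end{defi}

Every graph which is not in $K$ contains an obstruction. If $K$ consists of the graphs which contain no copy of any of $H_1,\ldots,H_m$, then each obstruction is one of the $H_i$, up to isomorphism and isolated vertices. So $K$ has at most $m$ isomorphism classes of obstructions.

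The only consequence of Oliver's theorem needed in this section is the following one.

\begin{lema}\label{fill}
Let $K$ be a monotone property on $V$ and let $B\subseteq V$ be a set whose cardinality is a prime $p$. Suppose that $D(K)<\binom p2$. If $G\in K$ is a graph in which $B$ is an independent set whose vertices all have the same neighbours, then $G\cup E(B)\in K$.
\end{lema}
\begin{proof}
Identify $B$ with $\F_p$ and let the group of affine maps $x\mapsto ax+b$, $a\neq0$, act on $B$, fixing the other vertices. This group is a cyclic extension of a $p$-group, it preserves $G$, and $E(B)$ is one of its orbits. The result follows from Lemma \ref{restriction} with $t=1$.
\end{proof}

\begin{prop}\label{three}
Let $K$ be a nontrivial monotone property on a set $V$ of $n$ vertices. Let $p$ be a prime with $n/2\le p\le n$ and suppose that $D(K)<\binom p2$. Write $c=n-p$.
\begin{enumerate}
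\item[(a)] Every graph with at least $c$ isolated vertices belongs to $K$.
\item[(b)] The complete bipartite graph with parts of sizes $c$ and $p$ does not belong to $K$.
\item[(c)] Some obstruction of $K$ has a vertex of degree at least $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $V=B\sqcup C$ with $|B|=p$ and $|C|=c$. Applying Lemma \ref{fill} to the empty graph we obtain $E(B)\in K$, which proves (a).

Suppose that $E(B,C)\in K$. By Lemma \ref{fill}, $E(B,C)\cup E(B)\in K$. This graph consists of all the pairs which meet $B$. Since $c\le p$, it contains a copy of the graph $G$ formed by all the pairs which meet $C$. Hence $G\in K$, and by Lemma \ref{fill} again, $E(V)=G\cup E(B)\in K$. This contradiction proves (b).

Recall that a vertex cover of a graph is a set of vertices which meets every edge. Let $\tau$ be the least size of a vertex cover of a graph not in $K$. Then $\tau\ge1$ because $\emptyset\in K$, and $\tau\le c$ by (b). Passing to a subgraph, we find an obstruction $H$ with a vertex cover $S$ of size $\tau$. Let $s\in S$ and $S'=S\smallsetminus\{s\}$. We claim that at most $c-\tau$ vertices outside $S$ are non-adjacent to $s$ in $H$.

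Otherwise, choose a set $T\subseteq V\smallsetminus S$ of exactly $c-\tau+1$ vertices which are not adjacent to $s$. The set $B'=V\smallsetminus(S'\cup T)$ has $p$ elements and contains $s$. Let $G'$ be the graph of all the pairs which meet $S'$. It has a vertex cover of size $\tau-1$, and so $G'\in K$. In $G'$ the set $B'$ is independent and each of its vertices has neighbourhood $S'$. By Lemma \ref{fill}, $G'\cup E(B')\in K$. Now, an edge of $H$ which does not meet $S'$ joins $s$ to a vertex outside $S\cup T$, and therefore lies in $E(B')$. Thus $H\subseteq G'\cup E(B')$, which is impossible since $H\notin K$.

This proves the claim. The degree of $s$ in $H$ is then at least $(n-\tau)-(c-\tau)=p$, and (c) follows.
\end{proof}

Parts (a) and (b) are in the spirit of the reduction used in \cite{KSS} to obtain the bound $n^2/4$. Using two different primes, we deduce that the maximum degrees of the obstructions cannot all be alike.

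\begin{teo}\label{twoprimes}
Let $p<p'$ be primes in the interval $[n/2,n]$ and let $K$ be a nontrivial monotone property of graphs on $n$ vertices. If $D(K)<\binom p2$, then $K$ has an obstruction of maximum degree at least $p'$ and another one of maximum degree at most $p$.
\end{teo}
\begin{proof}
The first obstruction is given by Proposition \ref{three} (c), applied to $p'$. By part (b), applied to $p$, there is an obstruction contained in the complete bipartite graph with parts of sizes $n-p$ and $p$. Its maximum degree is at most $p$.
\end{proof}

For $n\ge4$, let $g=g(n)$ be the least positive integer such that the interval $(x-g,x]$ contains a prime for every integer $x$ with $n/2\le x\le n$. Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Therefore
$$g(n)=O(n^{0.525}).$$
For large $n$, the primes in Theorem \ref{twoprimes} can be chosen with $p'>n-g$ and $p>n-2g$. Since $\binom{n-L}2\ge\binom n2-Ln$, we obtain the following

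\begin{coro}\label{degrees}
Let $n$ be large and let $K$ be a nontrivial monotone property of graphs on $n$ vertices. Suppose that all the obstructions of $K$ have the same maximum degree, or that all of them have maximum degree at most $n-g(n)$. Then
$$D(K)\ge\binom n2-2g(n)\,n=\binom n2-O(n^{1.525}).$$
In particular, for every graph $H$ with at most $n$ vertices and at least one edge, deciding whether a graph on $n$ vertices contains a copy of $H$ requires $\binom n2-O(n^{1.525})$ queries, uniformly in $H$.
\end{coro}

To treat an arbitrary list of forbidden subgraphs we must produce many obstructions. Proposition \ref{three} (b) gives one for each prime close to $n$. However, these need not be different, because a disconnected graph may have several bipartitions. We will get around this by removing the small components first.

Let $K$ be a monotone property on $V$, let $T\subseteq V$ and let $F$ be a graph on $T$ which, with the vertices of $V\smallsetminus T$ added as isolated vertices, belongs to $K$. Define
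$$K_F=\{G\subseteq E(V\smallsetminus T) \mid F\cup G\in K\}.$$
This is a monotone property on $V\smallsetminus T$, and $D(K_F)\le D(K)$.

\begin{lema}\label{lift}
For each obstruction $H'$ of $K_F$ there is a subgraph $F'\subseteq F$ such that $F'\cup H'$ is an obstruction of $K$.
\end{lema}
\begin{proof}
The graph $F\cup H'$ is not in $K$, so it contains an obstruction $F'\cup H''$ with $F'\subseteq F$ and $H''\subseteq H'$. Then $F\cup H''\notin K$, that is to say $H''\notin K_F$. Since $H'$ is an obstruction of $K_F$, $H''=H'$.
\end{proof}

\begin{teo}\label{mainB}
Let $K$ be a nontrivial monotone property of graphs on $n\ge4$ vertices with at most $m$ isomorphism classes of obstructions. Then
$$D(K)\ge\binom n2-7m^2g(n)\,n=\binom n2-O(m^2n^{1.525}).$$
\end{teo}
\begin{proof}
Put
$$h=2(m+1)g,\qquad L=m(h+g)+(m+1)g=(2m^2+4m+1)g.$$
Note that $h\le L\le7m^2g$. If $L>n/2$, the bound is negative and there is nothing to prove. Assume that $L\le n/2$. It suffices to show that $D(K)\ge\binom{n-L}2$. We suppose that $D(K)<\binom{n-L}2$ and construct $m+1$ pairwise non-isomorphic obstructions.

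Call an integer $t\ge0$ \textit{detachable} if there are a graph $G\notin K$ and a set $T$ of $t$ vertices which is a union of components of $G$, each of them with at most $h$ vertices. Clearly $0$ is detachable. By discarding the components in $T$ one at a time we see that, if $t$ is detachable and $0\le x\le t$, there is a detachable integer in $(x-h,x]$.

For each detachable $t\le L$, choose such a pair $G,T$ and let $F$ be the graph induced by $G$ on $T$. As a graph on $V$, $F$ has at least $n-t\ge n/2\ge g$ isolated vertices. Applying Proposition \ref{three} (a) with a prime in $(n-g,n]$, we get $F\in K$. We may then define $J_t=K_F$. This property of graphs on $n-t$ vertices is nontrivial, because $G\notin K$ and $G$ has no edges between $T$ and its complement. Moreover $D(J_t)<\binom{n-L}2$. Hence Proposition \ref{three} applies to $J_t$ and to every prime $p$ with $n-L\le p\le n-t$.

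Suppose first that some detachable integer is at least $m(h+g)$. For $0\le i\le m$, choose a detachable integer
$$t_i\in\big(i(h+g)-h,\ i(h+g)\big].$$
Then $t_{i+1}-t_i>g$. Choose also a prime $p_i\in(n-t_i-g,\,n-t_i]$, and note that $p_i\ge n-L$. By Proposition \ref{three} (c), $J_{t_i}$ has an obstruction $H_i'$ whose maximum degree lies in $[p_i,n-t_i)$. Let $H_i$ be an obstruction of $K$ obtained from $H_i'$ by Lemma \ref{lift}. The added vertices have degree less than $h$, and $h\le n/2\le p_i$. Therefore the maximum degree of $H_i$ lies in $(n-t_i-g,\,n-t_i)$. These $m+1$ intervals are disjoint, and so the graphs $H_i$ are pairwise non-isomorphic.

Suppose now that the largest detachable integer $t$ is smaller than $m(h+g)$, and write $J_t=K_F$ as above. If a graph $G'\notin J_t$ had a component with at most $h$ vertices, then $F\cup G'$ would show that an integer larger than $t$ is detachable. Thus,
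\begin{equation}\label{large}
\text{every component of a graph not in $J_t$ has more than $h$ vertices.}
\end{equation}
For $0\le i\le m$, choose a prime
$$p_i\in\big(n-t-(i+1)g,\ n-t-ig\big]$$
and let $c_i=n-t-p_i$. Then $p_i\ge n-L$, the numbers $c_i$ are distinct, and $c_i<(m+1)g=h/2$. By Proposition \ref{three} (b), $J_t$ has a bipartite obstruction $H_i'$ with a bipartition of sizes $c_i$ and $p_i$. Let $H_i$ be an obstruction of $K$ obtained from $H_i'$ by Lemma \ref{lift}. The components of $F$ have at most $h$ vertices. By \eqref{large}, $H_i'$ is precisely the union of the components of $H_i$ which have more than $h$ vertices.

Assume that $H_i\cong H_j$ for some $i\neq j$. Then $H_i'\cong H_j'$. Hence $H_i'$ has two sets of vertices $C$ and $C'$, of sizes $c_i$ and $c_j$, such that each edge has exactly one end in $C$ and exactly one end in $C'$. Each edge has then either no end or both ends in the symmetric difference of $C$ and $C'$. So this symmetric difference is a union of components of $H_i'$. It is nonempty because $c_i\neq c_j$, and it has at most $c_i+c_j<h$ vertices. This contradicts \eqref{large}.

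In both cases $K$ has $m+1$ pairwise non-isomorphic obstructions, contrary to the hypothesis.
\end{proof}

\begin{coro}
Let $K_n$ be a sequence of nontrivial monotone properties of graphs on $n$ vertices, where $K_n$ is defined by forbidding $o(n^{0.2375})$ subgraphs. Then $D(K_n)=n^2/2-o(n^2)$.
\end{coro}

\begin{obs}
The Alexander dual $K^*=\{G \mid E(V)\smallsetminus G\notin K\}$ of a nontrivial monotone property $K$ is again a nontrivial monotone property, and $D(K^*)=D(K)$. Its obstructions are the complements of the maximal graphs of $K$. Therefore Theorem \ref{mainB} also holds if $m$ is the number of isomorphism classes of maximal graphs of $K$. Similarly, the bound of Corollary \ref{degrees} holds if every maximal graph of $K$ has minimum degree at least $g(n)-1$.
\end{obs}

\section{The limits of the method}\label{limits}

We finish with two examples which show why the preceding arguments do not give Karp's conjecture. Both properties are well known to be evasive, but the groups we have used do not detect this.

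\begin{ej}
Let $n=kq$ be as in Section \ref{composite}, with $q\ge2$, and let $K$ be the complex of disconnected graphs. Each orbit of $\Gamma$ contained in $X$ is a connected spanning graph, since $k$ is prime. Hence the $\Gamma$-invariant graphs in $K$ are exactly the graphs $G_A$, and the fixed point set of $K$ is a simplex. The congruence of Theorem \ref{oliver} is satisfied. Thus, the pairs inside the blocks, which account for the whole loss in Theorem \ref{mainA}, cannot be recovered from the fixed points of $\Gamma$.
\end{ej}

\begin{ej}
Let $K$ be the complex of graphs whose complement is connected. Its obstructions are the $\lfloor n/2\rfloor$ complete bipartite graphs on $n$ vertices. This property satisfies the conclusion of Lemma \ref{fill} for every nonempty proper subset $B$ of $V$. Indeed, in the complement of $G$ the vertices of $B$ have a common neighbour outside $B$, so the complement stays connected when the edges inside $B$ are deleted. Consequently, when $n$ is not prime, the conclusion of Lemma \ref{fill} is compatible with a nontrivial property having only $\lfloor n/2\rfloor$ obstructions. A bound which is useful for that many obstructions will need an additional argument.
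\end{ej}

By Corollary \ref{degrees} and Theorem \ref{mainB}, a sequence of properties violating the asymptotic form of Karp's conjecture must have at least $\Omega(n^{0.2375})$ obstructions, one of them with a vertex of degree $n-O(n^{0.525})$, and the same must be true for the dual properties. We do not know whether such a sequence exists, even when $n-1$ is prime.

\end{document}
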